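\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
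\DeclareMathOperator{\Div}{div}

\title{Smoothable del Pezzo surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We classify the log del Pezzo surfaces which admit a $\bQ$-Gorenstein smoothing, with no restriction on the ground field, its characteristic, or the Picard rank. Complex surfaces of Picard rank $1$ were treated by Hacking and Prokhorov \cite[Thm.~1.1]{HP}. They showed that such a surface is either a $\bQ$-Gorenstein deformation of a toric surface or a member of a list of sporadic surfaces of index $\le 2$.

Let $k$ be a field. A \emph{log del Pezzo surface} over $k$ is a projective surface $X$ such that $X_{\bar k}$ is a normal variety with log terminal singularities and $-K_X$ is ample. (In characteristic $0$ these are the quotient singularities.) A \emph{$\bQ$-Gorenstein smoothing} of $X$ is a flat projective family $\cX$ over a discrete valuation ring with residue field $k$, possibly of mixed characteristic, such that the special fibre is $X$, the generic fibre is smooth, and $K_{\cX}$ is $\bQ$-Cartier. We call $X$ a \emph{$\bQ$-Gorenstein deformation} of $Y$ if there is a flat projective family $\cX$ over $k[[t]]$ with special fibre $Y$, generic fibre $X\otimes k((t))$, and $K_{\cX}$ $\bQ$-Cartier. Toric surfaces are normal and their tori are split.

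\begin{thm}\label{main}
Let $X$ be a log del Pezzo surface over an arbitrary field $k$ which admits a $\bQ$-Gorenstein smoothing. Then one of the following holds.
\begin{enumerate}
\item $X$ is a $\bQ$-Gorenstein deformation of a toric log del Pezzo surface $Y$ with $T$-singularities and $\rho(Y)\le\rho(X)$.
\item $2K_X$ is Cartier.
\item $X$ is a hypersurface $(q(z_1,z_2)=f_{18}(x,y))\subset\bP(1,2,9,9)$, where $q$ is an irreducible separable quadratic form.
\end{enumerate}
\end{thm}

Here $\rho$ is the Picard rank over $k$. If $\rho(X)=1$ then $Y$ belongs to one of the $14$ families of \cite[Thm.~4.1]{HP}, because the conditions on its fan do not involve $k$. So the same Markov-type equations govern the classification over every field.

The next two results say exactly when (1) holds. We call $X$ \emph{special} if $K_X^2=1$ and $X_{\bar k}$ has a unique non Du~Val point, which is of type $\frac14(1,1)$.

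\begin{thm}\label{closed}
Let $X$ be as in Thm.~\ref{main}, with $k$ algebraically closed of any characteristic. Then $X$ fails to be a $\bQ$-Gorenstein deformation of a toric log del Pezzo surface exactly in the following cases.
\begin{enumerate}
\item[(a)] $X$ has a $D$ or $E$ singularity. Then $X$ is Gorenstein or special.
\item[(b)] $X$ is a smooth cubic surface.
\item[(c)] $K_X^2=2$ and $X$ has at worst $A_1$ singularities.
\item[(d)] $K_X^2=1$, $X$ is Gorenstein or special, and its Du~Val singularities, if any, are of types $A_1$, $A_2$, $A_3$.
\end{enumerate}
\end{thm}

A singular point of $X_{\bar k}$ is \emph{split} if the point and its minimal resolution are defined over $k$ and the exceptional locus is a chain of copies of $\bP^1_k$.

\begin{thm}\label{field}
Let $X$ be as in Thm.~\ref{main} and not Gorenstein. If $X$ is not special, then it is a $\bQ$-Gorenstein deformation of a toric log del Pezzo surface iff all its non Du~Val points are split. If $X$ is special, then it is such a deformation iff it has a split $A_r$ point with $r\ge4$.
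\end{thm}

We do not decide which Gorenstein surfaces over a non-closed field are deformations of toric surfaces.

In Picard rank $1$ we can compare with the complex list, see Ex.~\ref{sporadic}.

\begin{cor}\label{rankone}
In characteristic $\neq2$, the exceptions of Picard rank $1$ in Thm.~\ref{closed} have the same configurations of singularities as over $\bC$. In characteristic $2$ one configuration disappears and six new ones appear.
\end{cor}

Deformations of log del Pezzo surfaces can have local-to-global obstructions in positive characteristic \cite[Sec.~3]{HP}. The classification shows that they never prevent a smoothing.

\begin{thm}\label{smoothing}
Let $k$ be algebraically closed. A log del Pezzo surface over $k$ admits a $\bQ$-Gorenstein smoothing iff it has only $T$-singularities. It then admits one over every complete discrete valuation ring with residue field $k$.
\end{thm}

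Much is known over $\bC$, beginning with Manetti's work \cite{Ma}. In arbitrary Picard rank, Prokhorov proved the existence of a $1$-complement \cite{Pr}, and Urz\'ua and Z\'u\~niga determined the Wahl singularities which occur \cite{UZ}. The closest result is due to Moraga and Z\'u\~niga \cite[Thm.~1.3]{MZ}. They show that a smoothable complex log del Pezzo surface has a toric degeneration unless it lies in a bounded family of Gorenstein and special surfaces. So the essential novelty of Thm.~\ref{main} is that the field is arbitrary. Our requirements on the degeneration are stricter than theirs: a smooth del Pezzo surface of degree $1$ is not an exception in \cite{MZ}. In positive characteristic, surfaces of index $2$ are classified in \cite{Na}, and Gorenstein surfaces of Picard rank $1$ in \cite{KN}. We use the latter only for Cor.~\ref{rankone}.

The proof has three parts. First, the inequality $h^0(-K_X)\ge K_X^2+1$ alone produces an anticanonical cycle; this replaces the theory of complements. Second, a node of the cycle defines a toric degeneration. Third, the Hodge index theorem limits the Galois action on the cycle.

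\medskip\noindent
\textbf{Notation}: The field $k$ is algebraically closed except where we say otherwise. In general $k^s$ denotes its separable closure, and singular points of $X$ are points of $X_{\bar k}$. The symbol $\bmu_n$ denotes the group scheme of $n$th roots of unity. Generic fibres carry the subscript $\eta$.

\section{$T$-singularities}

\subsection{Definition and numerical invariants}
Log terminal surface singularities are rational and $\bQ$-factorial \cite{Ko}, and log del Pezzo surfaces are rational \cite{Ta}. We write $\frac1\ell(1,b)$ for the toric singularity $\bA^2/\bmu_\ell$ with weights $(1,b)$. A singularity whose minimal resolution is a chain of smooth rational curves is formally of this form. Two curve germs which prolong the chain at its two ends may be taken as the toric boundary \cite[Sec.~2]{LN}.

\begin{defn}
A \emph{$T$-singularity} is a Du~Val singularity or a singularity
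$$\tfrac1{dn^2}(1,dna-1)=(xy=z^{dn})\subset\tfrac1n(1,-1,a),\qquad (a,n)=1.$$
The latter has index $n$. It is a \emph{Wahl singularity} if $d=1$. We allow $d=n=1$.
\end{defn}

Let $X$ be a projective rational surface with $T$-singularities. If the Weil divisor $A$ is locally equivalent to a multiple of $K_X$, then
\begin{equation}\label{RR}
\chi(\cO_X(A))=1+\tfrac12A\cdot(A-K_X).
\end{equation}
If $X$ has only Wahl singularities, then
\begin{equation}\label{noether}
K_X^2+\rho(X)=10.
\end{equation}
Indeed, the local correction terms in these formulae depend only on the resolution graphs, and they vanish over $\bC$ \cite[Secs.~2, 3]{HP}.

Local intersection numbers at a log terminal point $P$ define a pairing $\langle\ ,\ \rangle_P$ on the local class group with values in $\bQ/\bZ$. On a projective surface we have $A\cdot B\equiv\sum_P\langle A,B\rangle_P$ modulo $\bZ$.

\begin{lem}[cf.~\cite{LW}]\label{isotropic}
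A toric singularity is a $T$-singularity iff $\langle K,K\rangle_P=0$. At a Wahl singularity of index $n$, the following are equivalent: $\langle A,A\rangle_P=0$; the local class of $A$ is divisible by $n$; this class is a multiple of $K$.
\end{lem}
\begin{proof}
The class group of $\frac1\ell(1,b)$ is cyclic of order $\ell$. It is generated by a boundary branch $B$ such that $K\sim-(1+b)B$, and $\langle B,B\rangle_P$ has order $\ell$. So $\langle K,K\rangle_P=0$ iff $\ell\mid(1+b)^2$. Put $g=(\ell,1+b)$ and $n=\ell/g$. The condition says that $g=dn$ for some $d$, which gives the first statement. For the second take $\ell=n^2$ and $1+b=na$.
\end{proof}

\begin{lem}\label{specialise}
Let $R$ be a complete discrete valuation ring with residue field $k$. Let $\cX/R$ be a flat projective family of surfaces with log terminal geometric fibres, and $\cA$ a $\bQ$-Cartier Weil divisor on $\cX$. For a point $P$ of the special fibre,
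$$\langle\cA,\cA\rangle_P=\sum_Q\langle\cA,\cA\rangle_Q,$$
where $Q$ runs over the points of the geometric generic fibre which specialise to $P$.
\end{lem}
\begin{proof}
Choose effective divisors $\cA_1,\cA_2$, equivalent to $\cA$ near $P$, which meet in the special fibre only at $P$. Write $r\cA_i=(g_i=0)$. Since $\cX$ is Cohen--Macaulay, $\hat\cO_{\cX,P}/(g_1,g_2)$ is finite and flat over $R$. Compute its rank on the two fibres and divide by $r^2$.
\end{proof}

\subsection{Deformations of toric surfaces}

\begin{prop}\label{normalform}
Let $k$ be any field and $R=k[[t]]$. Let $\cX/R$ be a flat projective family of log del Pezzo surfaces with $K_{\cX}$ $\bQ$-Cartier. Assume that the special fibre $Y$ is toric and that $\cX_\eta$ has only $T$-singularities.
\begin{enumerate}
\item $Y$ has only $T$-singularities, and its toric boundary extends to a divisor $\cD\in|-K_{\cX}|$.
\item At each torus fixed point of $Y$, the pair $(\cX,\cD)$ is formally
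$$(xy=f(z^n))\subset\tfrac1n(1,-1,a)\times\Spec R,\qquad \cD=(z=0),$$
where $f\in R[\zeta]$ is monic and $f\equiv\zeta^d \bmod t$.
\item $\cX_\eta$ has no $D$ or $E$ singularity. Its non Du~Val points are rational over $k((t))$, and all its rational singular points are split.
\end{enumerate}
\end{prop}
\begin{proof}
The surface $Y$ has $T$-singularities by Lems.~\ref{isotropic} and \ref{specialise}. The sheaf $\cO_{\cX}(mK_{\cX})|_Y$ is a subsheaf of $\cO_Y(mK_Y)$ of finite colength. The two have the same Euler characteristic by \eqref{RR}, so they are equal. Since $H^1(\cO_Y(-K_Y))=0$ by toric vanishing, the section defining the boundary lifts. This proves (1).

At a fixed point of index $n$, lift the monomial generator of $\cO_Y(nK_Y)$. This makes $\bigoplus_{i=0}^{n-1}\cO_{\cX}(iK_{\cX})$ a $\bZ/n\bZ$-graded algebra, which is a flat deformation of $(xy=z^{dn})$. We take for $z$ the equation of $\cD$. After completion the algebra is $R[[x,y,z]]/(h)$, where $h$ has weight $0$ and $h\equiv xy-z^{dn}\bmod t$. Write $h=xy+xu+yv-g(z)$ with $u,v$ homogeneous and divisible by $t^j$, $j\ge1$. Replacing $(x,y)$ by $(x+v,y+u)$ doubles $j$. In the limit $h=xy-g(z)$ with $g\in R[[z^n]]$, and Weierstrass preparation gives (2).

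Every singular point of $\cX_\eta$ specialises to a fixed point. The model in (2) is smooth over $R$ where $x\ne0$ or $y\neq0$. Where $z\ne0$ it is $(x'y'=f(\zeta))$, with $\zeta=z^n$, $x'=xz^c$, $y'=yz^{-c}$, and $ac\equiv-1\bmod n$. Finally, if $f$ has a zero of order $e>0$ at $0$, then the origin is a rational point of the form $(xy=z^{en})/\bmu_n$. This proves (3).
\end{proof}

\section{Existence of anticanonical cycles}\label{seccycles}

\subsection{Anticanonical divisors}
Let $S$ be a smooth projective rational surface. An effective nef and big divisor $A$ on $S$ is $1$-connected by the Hodge index theorem. Hence $h^0(\cO_A)=1$, and so, in any characteristic,
\begin{equation}\label{ram}
H^1(\cO_S(-A))=0.
\end{equation}

\begin{defn}
A \emph{cycle} is a nodal curve with at least two components, all smooth and rational, whose dual graph is a circle. A \emph{positive pair} $(D,E)$ on $S$ consists of a cycle $D\in|-K_S|$ and a component $E$ of $D$ such that $D-E$ supports a divisor of positive square.
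\end{defn}

The next two lemmas are of a familiar kind, cf.~\cite{Ha}.

\begin{lem}\label{reduced}
Let $D\in|-K_S|$. Then $D$ is connected, and $H^1(\cO_Z)=0$ for $0<Z<D$. Suppose two components of $D$ of multiplicity $1$ meet. Then $D$ is reduced, and it is a cycle, a union of two tangent curves, or a union of three concurrent curves.
\end{lem}
\begin{proof}
We have $H^1(\cO_S(-D))=0$, and $H^1(\cO_Z)=H^2(\cO_S(-Z))$ is dual to $H^0(\cO_S(Z-D))=0$. So if $D$ is reducible, each component $C$ is smooth and rational, and $C\cdot(D-C)=2$.

Consider the union of the components of multiplicity $1$, and let $W$ be its connected component containing the two given curves. Each component $C$ of $W$ has $C\cdot(W-C)\ge1$, so it meets no component of multiplicity $\ge2$. Hence $D=W$. The equations $C\cdot(D-C)=2$ leave only the stated configurations.
\end{proof}

\begin{lem}\label{mobile}
Let $-K_S\sim M+F$, where $M$ and $F$ are nonzero effective divisors and $M$ is nef.
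\begin{enumerate}
\item $|M|$ is basepoint free and $\dim|M|=M^2+\frac12M\cdot F$. A general member is a smooth rational curve if $M^2>0$, and a union of distinct smooth fibres of a ruling if $M^2=0$.
\item If $M^2>0$ then $H^0(\cO_S(M))\to H^0(\cO_F(M))$ is surjective.
\item Let $M$ be general in $|M|$. Suppose that $M$ meets a component of $F$ of multiplicity $1$, and that $M^2>0$ or $F$ is reducible. Then $(M+F,E)$ is a positive pair for every component $E$ of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $H^1(\cO_M)=0$, the nef line bundle $\cO_M(M)$ is globally generated and has no $H^1$ \cite[Sec.~11]{Li}. The same then holds for $\cO_S(M)$, and Riemann--Roch gives the dimension. If $M^2=0$ then $|M|$ is pulled back from a fibration over $\bP^1$, whose general fibre is integral. If $M^2>0$ then a general member has the form $eC$ with $C$ irreducible, by Bertini's theorem. Now $\dim|C|\ge\dim|M|\ge e\dim|C|$, so $e=1$. In both cases the components are smooth and rational because $H^1(\cO_M)=0$.

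(2) The group $H^1(\cO_S(M-F))$ is dual to $H^1(\cO_S(-2M))$, which vanishes by \eqref{ram}.

(3) Apply Lem.~\ref{reduced}. Three concurrent curves are impossible, since $M$ is smooth and misses the singular points of $F$. For two tangent curves $F$ would be irreducible, so $M^2>0$, and (2) excludes tangency. So $M+F$ is a cycle. If $M^2>0$ the pair is positive. Otherwise the chain $M+F-E$ contains a curve $C$ with $M\cdot C>0$, and $(lM+C)^2>0$ for $l\gg0$.
\end{proof}

\subsection{Non-Gorenstein surfaces}
Let $X$ be a log del Pezzo surface and $\pi\colon S\to X$ its minimal resolution. Write
$$L=-\pi^*K_X=-(K_S+\Delta).$$
The coefficients of $\Delta$ lie in $[0,1)$, and its support is the preimage of the non Du~Val points. A negative curve on $S$ is $\pi$-exceptional or a $(-1)$-curve. For $m\ge0$ we have $H^0(-mK_X)=H^0(\lfloor mL\rfloor)=H^0(-mK_S)$. As in \cite{HP}, write $|-K_S|=|M|+F$, where $F$ is the fixed part and $M$ is general. Then $F\ge\lceil\Delta\rceil$.

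\begin{thm}\label{cycle}
Assume that $X$ is not Gorenstein and $h^0(-K_X)\ge K_X^2+1$. Then one of the following holds.
\begin{enumerate}
\item $F$ is a chain of at least two smooth rational curves, and $M$ is irreducible.
\item $F$ is a smooth rational curve and $M^2>0$.
\item $F$ consists of two disjoint sections of a ruling, and $M$ of two fibres.
\item $F$ is a smooth rational bisection of a ruling, and $M$ is a fibre.
\end{enumerate}
In cases \textup{(1)--(3)}, $(M+F,E)$ is a positive pair for every component $E$ of $F$. In all cases the non Du~Val points of $X$ are toric.
\end{thm}
\begin{proof}
Both $M$ and $F$ are nonzero, and $M\cdot F>0$ by connectedness. Suppose that every component of $F$ which meets $M$ has multiplicity $\ge2$. As the coefficients of $\Delta$ are less than $1$, we get $(F-\Delta)\cdot M>\frac12F\cdot M$. Now $L\equiv M+(F-\Delta)$ is nef and $F-\Delta$ is effective. So
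$$K_X^2=L^2\ge L\cdot M>M^2+\tfrac12M\cdot F=\dim|-K_X|,$$
a contradiction.

Thus $M+F$ is reduced by Lem.~\ref{reduced}, and each component meets the rest with intersection number $2$. If $F$ is irreducible and $M^2=0$, we are in case (4). Otherwise Lem.~\ref{mobile}(3) applies. If $M$ is irreducible, then $F$ is a chain. If $M$ is reducible, then a horizontal component of $F$ meets each component of $M$, which forces case (3). The last statement holds because the support of $\Delta$ lies in $F$.
\end{proof}

\begin{cor}\label{T}
A log del Pezzo surface over any field which admits a $\bQ$-Gorenstein smoothing has only $T$-singularities.
\end{cor}
\begin{proof}
After extending the base ring we may assume that it is complete with algebraically closed residue field. We have $\cO_{\cX}(-K_{\cX})|_X\subset\cO_X(-K_X)$. So $h^0(-K_X)\ge K_X^2+1$, by semicontinuity and Riemann--Roch on the generic fibre. The non Du~Val points are toric by Thm.~\ref{cycle}. They are $T$-singularities by Lems.~\ref{isotropic} and \ref{specialise}.
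\end{proof}

For the rest of this section $X$ has only $T$-singularities. Then $h^0(-K_X)\ge K_X^2+1$ by \eqref{RR}.

\begin{lem}\label{single}
The divisor $F$ of a non-Gorenstein surface $X$ is irreducible iff $X$ has a unique non Du~Val point and it is of type $\frac14(1,1)$. In that case $M^2=K_X^2-1$. So case \textup{(4)} of Thm.~\ref{cycle} occurs iff $X$ is special.
\end{lem}
\begin{proof}
The only non Du~Val $T$-singularity with one exceptional curve is $\frac14(1,1)$. Conversely, suppose $\Delta=\frac12E$ with $E^2=-4$. A $(-1)$-curve $C$ has $L\cdot C>0$, so $E\cdot C\le1$. Therefore the effective divisor $-K_S-E$ is nonnegative on all negative curves. It is nef, hence basepoint free by Lem.~\ref{mobile}. So $F=E$ and $M^2=K_S^2=K_X^2-1$.
\end{proof}

\begin{rem}\label{fibres}
Let $X$ be special. The $(-2)$-curves of $S$ lie in fibres of the ruling $|M|$, and the degenerate fibres consist of $(-1)$- and $(-2)$-curves. By induction on $m$, a degenerate fibre with $m+1$ components has one of two forms.
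\begin{enumerate}
\item[$(A)$] A reduced chain $-1,-2,\ldots,-2,-1$, giving an $A_{m-1}$ point of $X$.
\item[$(D)$] A $(-1)$-curve of multiplicity $2$ together with $(-2)$-curves of type $D_m$, $m\ge2$. Here $D_2=2A_1$ and $D_3=A_3$.
\end{enumerate}
The numbers $m$ add up to $8$ because $K_S^2=0$.

A fibre of type $(A)$ forms a cycle $D$ with $F$. Let $E$ be a $(-2)$-curve in this fibre. Contracting the other $m$ components of the fibre raises $F^2$ to $m-4$. So $(D,E)$ is a positive pair if $m\ge5$.
\end{rem}

\subsection{Gorenstein surfaces}

\begin{prop}\label{gor}
Let $X$ be Gorenstein. Then $S$ has a positive pair in each of the following cases.
\begin{enumerate}
\item $X$ is smooth and $K_X^2\ge4$.
\item $X$ has an $A_r$ point, and either $K_X^2\ge3$, or $K_X^2=2$ and $r\ge2$.
\item $K_X^2=1$ and $X$ has an $A_r$ point with $r\ge4$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $\bP^1\times\bP^1$ take the toric boundary. Otherwise $X$ is the blowup of at most $5$ points on a smooth plane conic. Take the conic and a general line.

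In the other cases let $Z=Z_1+\cdots+Z_r$ be the exceptional chain.

(2) The class $-K_S-Z$ is effective by Riemann--Roch, and has square $K_X^2-2$. For a $(-1)$-curve $C$ the Hodge index theorem gives $(Z\cdot C)^2\le2(1+1/K_X^2)<4$. So $-K_S-Z$ is nef, and Lem.~\ref{mobile}(3) applies with $F=Z$.

(3) The member of $|-K_X|$ through the given point has degree $1$. So it is an integral curve of arithmetic genus $1$, and contains no other singular point of $X$. Its pullback is $D=C+\sum z_iZ_i$ with $z_i\ge1$. We have $C\cdot\sum z_iZ_i=2$, while $D\cdot Z=0$ gives $C\cdot Z=z_1+z_r\ge2$. So $C$ meets a component of multiplicity $1$, and $D$ is a cycle by Lem.~\ref{reduced}. The divisor $Z_1+2C+Z_r$ has square $0$ and meets $Z_{r-1}$. Hence $(D,Z_2)$ is positive.
\end{proof}

\section{Toric degenerations}

We show that a positive pair gives a toric degeneration. We use the description of Okounkov bodies of surfaces in \cite{LM} and the construction of \cite{An}. The main point is that the value semigroup is saturated; see \cite{Me} for this question on del Pezzo surfaces. For smooth complex del Pezzo surfaces, a closely related positivity condition appears in \cite{Pe}.

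\begin{lem}\label{vanishing}
Let $(D,E)$ be a positive pair on a smooth projective rational surface $S$. Let $G$ be a nef $\bQ$-divisor supported on $D$ whose coefficient along $E$ is an integer. Then $H^1(\cO_S(\lfloor G\rfloor-E))=0$.
\end{lem}
\begin{proof}
Let $B=D-E$. By the Perron--Frobenius theorem there is an effective divisor $H$ with support $B$ which is positive on each component of $B$. Such divisors form an open cone, and they are nef and big. Choose a small rational $H$ such that $G'=G+H$ satisfies $\lceil G'\rceil=\lfloor G\rfloor+B$. Then $\lfloor G\rfloor-E\sim K_S+\lceil G'\rceil$. In characteristic $0$ we conclude by Kawamata--Viehweg vanishing.

In characteristic $p$, choose $H$ so that $G'$ has coefficients in $\bZ[1/p]$. Let $e\gg0$, and let $\phi$ be the $e$th power of Frobenius. Since $D\in|-K_S|$ has a node, the map $\cO_S\to\phi_*\cO_S((p^e-1)D)$ splits \cite[Sec.~1.3]{BK}. The divisor $Z=p^e(\lceil G'\rceil-G')$ is integral and $0\le Z\le(p^e-1)D$. So $\cO_S\to\phi_*\cO_S(Z)$ splits too. Hence $\cO_S(-\lceil G'\rceil)$ is a direct summand of $\phi_*\cO_S(-p^eG')$. The divisor $p^eG'$ is nef, big, and linearly equivalent to an effective divisor. Now apply \eqref{ram} and Serre duality.
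\end{proof}

\begin{thm}\label{degeneration}
Let $X$ be a log del Pezzo surface over any field $k$, and $\pi\colon S\to X_{\bar k}$ the minimal resolution. Let $(D,E)$ be a positive pair on $S$ and $o\in E$ a node of $D$. Assume that $o$, and the germs of $\pi$ and $E$ at $o$, are defined over $k$. Then there is a flat projective family $\cX/\bA^1_k$ such that $K_{\cX}$ is $\bQ$-Cartier, $\cX|_{\bG_m}\simeq X\times\bG_m$, and the fibre over $0$ is a toric log del Pezzo surface $Y$ with $\rho(Y)\le\rho(X)$.
\end{thm}

Note that $D$ itself need not be defined over $k$.

\begin{proof}
We first work over $\bar k$. An exceptional curve not contained in $D$ is disjoint from $D$, because $K_S$ is $\pi$-nef. So the divisor $L=\pi^*\pi_*D$ is supported on $D$. Let $\lambda$ be its coefficient along $E$. We identify
$$V_m:=H^0(-mK_X)=\{f\mid\Div f+mL\ge0\}.$$
Choose coordinates $x,y$ at $o$, defined over $k$, with $E=(x=0)$. For $f\neq0$ put $\nu(f)=(j,i)$, where $j=\ord_Ef$ and $i=\ord_o(x^{-j}f)|_E$. Let
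$$\Sigma=\{(m,\nu(f))\mid m\ge0,\ 0\ne f\in V_m\}\subset\bZ^3.$$
We claim that $\Sigma$ is the set of all lattice points of a rational polyhedral cone.

Let $\Omega$ be the set of real $(m,j)$ such that $m\ge0$, $m\lambda+j\ge0$, and
$$A=mL-(m\lambda+j)E$$
is pseudoeffective. Let $A=G+N$ be the Zariski decomposition; thus $G$ is the largest nef divisor with $G\le A$. The curve $E$ is not a component of $N$, since otherwise $G+\epsilon(mL-G)$ would be a larger one. Let $\beta$ be the coefficient in $G$ of the other component of $D$ through $o$, and put
$$\sigma=\{(m,j,i)\mid(m,j)\in\Omega,\ -\beta\le i\le G\cdot E-\beta\}.$$
The pair $(S,\Delta)$ is klt and $-(K_S+\Delta)$ is nef and big. By the cone theorem, the pseudoeffective cone of $S$ is spanned by finitely many curves. So $\Omega$ is a finite union of rational polyhedral cones, on each of which $G$ is a rational linear function. Hence $\sigma$ is also such a union. It suffices to show that $\Sigma=\sigma\cap\bZ^3$, for then $\sigma$ is convex because $\Sigma$ is a semigroup.

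Every element of $\Sigma$ lies over $\Omega$. Fix an integral point $(m,j)\in\Omega$. By the maximality of $G$,
$$\{f\in V_m\mid\ord_Ef\ge j\}=\{f\mid\Div f+G\ge0\}.$$
By adjunction, a negative curve outside an anticanonical cycle is either a $(-1)$-curve meeting it transversally once, or a $(-2)$-curve disjoint from it. Contract successively all $(-1)$-curves in $N$ which lie outside the cycle. We obtain a morphism $g\colon S\to S'$ and a positive pair $(D',E')$ on $S'$, and $G=g^*G'$ with $G'$ nef. The morphism $g$ is an isomorphism near $o$. The part $N'$ of $g_*N$ outside $D'$ is disjoint from $D'$. Thus $0=G'\cdot N'=-N'^2$, so $N'=0$, and $G'$ is supported on $D'$.

The space displayed above is $H^0(\cO_{S'}(\lfloor G'\rfloor))$. By Lem.~\ref{vanishing} it surjects onto $H^0(\cO_{E'}(\lfloor G'\rfloor))$. Let $\beta'$ be the coefficient in $G'$ of the branch of $D'-E'$ through the other node on $E'$. The last line bundle has degree $\lfloor\beta\rfloor+\lfloor\beta'\rfloor-jE'^2$. A function with $\nu(f)=(j,i)$ restricts to a section vanishing to order $i+\lfloor\beta\rfloor$ at $o$. Since $E'\simeq\bP^1$, we find that $(m,j,i)\in\Sigma$ iff
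$$-\lfloor\beta\rfloor\le i\le\lfloor\beta'\rfloor-jE'^2.$$
As $G\cdot E=\beta+\beta'-jE'^2$, this says that $(m,j,i)\in\sigma$. The claim is proved.

Now we work over $k$. Write a section of $-mK_X$ near $o$ as $h\cdot(\partial_x\wedge\partial_y)^m$ with $h\in k[[x,y]]$. This embeds $V=\bigoplus V_m$ in $k[[x,y]][T]$. The lexicographically least exponent of $h$ is $\nu(f)+(m,m)$, where $f$ is the corresponding rational function. The set of these exponents does not change under field extension. So the leading monomials of $V$ span an algebra isomorphic to $k[\Sigma]$, which is finitely generated and normal.

Choose finitely many sections whose leading monomials generate $k[\Sigma]$. Give $x,y$ the weights $(w,1)$, with $w$ so large that the initial forms of these sections are their leading terms. The associated graded ring of $V$ for this weight filtration contains $k[\Sigma]$. The two have the same Hilbert function, so they are equal. Let $\cX/\bA^1$ be $\Proj$ of the Rees algebra of the filtration. It is a product over $\bG_m$, and its special fibre is the toric surface $Y=\Proj k[\Sigma]$.

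The scheme $\cX$ is normal. For divisible $r$, the relatively ample line bundle $\cO_{\cX}(r)$ agrees with $\cO_{\cX}(-rK_{\cX})$ outside the irreducible principal divisor $Y$. So they are isomorphic. Thus $K_{\cX}$ is $\bQ$-Cartier and $-K_Y$ is ample. Finally, line bundles on $Y$ extend over $k[[t]]$ since $H^2(\cO_Y)=0$, and intersection numbers are preserved. Hence $\rho(Y)\le\rho(X\otimes k((t)))=\rho(X)$.
\end{proof}

\begin{rem}
In \cite{HP} one uses families over a curve germ whose nonzero fibres are all isomorphic to $X$. The family just constructed is of this kind. Conversely, over an algebraically closed field, such a family of log del Pezzo surfaces has constant generic fibre after a finite base change. So Thm.~\ref{closed} holds with either definition.
\end{rem}

\section{Surfaces of degree $\le3$}

Let $X$ be Gorenstein or special, and let $\hat X\to X$ be the minimal resolution of its Du~Val points. For $D_0\in|-K_{\hat X}|=|-K_X|$, let $\Lambda(D_0)\subset\Pic\hat X$ be the group of line bundles of degree $0$ on every component of $D_0$. Root lattices are taken negative definite.

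\begin{prop}\label{obstruction}
Let $(\cX,\cD)$ be as in Prop.~\ref{normalform}, with $\cX_\eta=X\otimes k((t))$. Let $D_0$ be the limit of $\cD_\eta$ in the projective space $|-K_X|$. Then $\Lambda(D_0)$ contains no root lattice of type $D_4$.
\end{prop}
\begin{proof}
We make finite base changes of $R=k[[t]]$ freely.

We first pass to a simultaneous partial resolution, as in \cite{BC}. In the local form of Prop.~\ref{normalform}, write $f=\prod_{i=1}^d(\zeta-\gamma_i)$. By Artin approximation, $x$ and $y$ may be chosen \'etale locally. Take the closure of the graph of the functions $x/\prod_{j\le i}(z^n-\gamma_j)$, $1\le i<d$, and divide by $\bmu_n$. The result is covered by the charts
$$(x_iy_i=z^n-\gamma_i)\subset\tfrac1n(1,-1,a)\times\Spec R,\qquad 1\le i\le d.$$
These modifications are isomorphisms outside closed subsets finite over $R$. So they glue to a proper crepant morphism of algebraic spaces $\cX'\to\cX$. The generic fibre is $\hat X\otimes k((t))$. The special fibre $Y'$ is a toric surface with Wahl singularities. Over each fixed point of $Y$ it has a chain $C_1,\ldots,C_{d-1}$ joining $d$ points of index $n$, with $C_i^2=-2/n^2$ and $C_i\cdot C_{i+1}=1/n^2$. The pullback $\cD'=(z=0)$ of $\cD$ is a family of nodal curves, and its special fibre $D'$ is the toric boundary.

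Line bundles on $Y'$ lift, so $\cX'$ is projective. Also $\Cl(\cX')=\Cl(\cX'_\eta)$ has rank $\rho(Y')$ by \eqref{noether}. So $\cX'$ is $\bQ$-factorial.

Let $\alpha\in\Lambda(D_0)$ with $\alpha^2=-2$. Extend it to a Weil divisor $\cA$ on $\cX'$ and put $A=\cA|_{Y'}$. Then $A^2=-2$ and $K_{Y'}\cdot A=0$. By Lems.~\ref{isotropic} and \ref{specialise}, $A$ is locally a multiple of $K_{Y'}$. Comparing Euler characteristics by \eqref{RR}, we see that $\cO(\cA)$ and $\cO(\cA-\cD')$ restrict to $\cO(A)$ and $\cO(A-D')$. So
$$\cF=\cO_{\cX'}(\cA)/\cO_{\cX'}(\cA-\cD')$$
is a flat sheaf on $\cD'$ extending $\alpha|_{\cD'_\eta}$. Its special fibre $\cF_0=\cO(A)/\cO(A-D')$ is torsion-free on $D'$, and $\chi(\cF_0)=0$.

We claim that $\alpha|_{\cD'_\eta}$ also extends to a line bundle $\cN$ on $\cD'$ of degree $0$ on each component of $D'$. We use \cite[Chs.~7--9]{BLR}. Let $\cD''$ be the closure of $\cD'_\eta$ in $\hat X\times\Spec R$. Its special fibre is $D_0$, and $h^0(\cO_{D_0})=1$ because $H^1(\cO(K_{\hat X}))=0$. So $J''=\Pic^0(\cD''/R)$ is a smooth group algebraic space with connected fibres, and $\alpha$ defines a section of it. The scheme $J'=\Pic^0(\cD'/R)$ is semiabelian, and $J'_\eta=J''_\eta$ is an elliptic curve or $\bG_m$. It suffices to extend this identification to a morphism $J''\to J'$. In the first case this is possible because $J'$ is the identity component of the N\'eron model. In the second case $J'=\bG_m$. Its coordinate equals $1$ on the zero section, so it has no zero or pole along the irreducible special fibre of $J''$. This proves the claim.

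Next we show that $A$ or $-A$ is linearly equivalent to an effective divisor. Suppose not. Then $\cO(A+K_{Y'})$ has no $H^2$ by duality, and no $H^0$ by degree. Its Euler characteristic is $0$, so it has no $H^1$. Hence $H^0(\cF_0)=0$. Multiplying the isomorphism $\cN_\eta\simeq\cF_\eta$ by a power of $t$, we get a nonzero map $\cN|_{D'}\to\cF_0$. Its image is $\cN|_\Gamma$ for some union $\Gamma$ of components of $D'$. If $\Gamma\ne D'$, then $\cN|_\Gamma$ is trivial and gives a section of $\cF_0$. So the map is injective, and it is an isomorphism by Euler characteristics.

At a Wahl point, $\cF_0$ is a $\bmu_n$-eigenspace of $k[[x,y]]/(xy)$. It is invertible only if the weight is $0$, that is, only if $A$ is Cartier. So $A$ is Cartier and has degree $0$ on each component of $D'$. This contradicts $A^2=-2$.

Since $-K_Y$ is ample, it follows that $A$ is equivalent to an integral combination of the exceptional curves of $Y'\to Y$. On a given chain write it as $\sum c_iC_i$, and set $c_0=0$. At each Wahl point either boundary branch generates the class group, and their sum is $-K$. So Lem.~\ref{isotropic} gives $n\mid c_i-c_{i-1}$, and thus $n\mid c_i$ for all $i$. The classes $nC_i$ span a root lattice of type $A_{d-1}$.

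A sublattice $D_4\subset\Lambda(D_0)$ would therefore embed isometrically in an orthogonal sum of root lattices of type $A$. But in such a sum no root pairs nontrivially with three mutually orthogonal roots.
\end{proof}

\begin{lem}\label{lattice}
Let $D_0\in|-K_X|$. Then $\Lambda(D_0)$ contains $D_4$ if $X$ is as in Thm.~\ref{closed}\textup{(b)} or \textup{(c)}. The same holds if $K_X^2=1$ and the Du~Val singularities on $D_0$ are of types $A_1,A_2,A_3$.
\end{lem}
\begin{proof}
In the Picard lattice of a cubic surface, consider the orthogonal complement of $K$ and at most two meeting lines. Up to the Weyl group the lines are among $e_1$ and $h-e_1-e_2$. So the complement contains the $D_4$ spanned by
$$e_3-e_4,\quad e_4-e_5,\quad e_5-e_6,\quad h-e_2-e_3-e_4.$$
This settles (b).

Suppose $X$ is Gorenstein and $D_0$ is integral on $X$. This is automatic if $K_X^2=1$. Then $D_0$ contains at most one singular point of $X$. So $\Lambda(D_0)$ contains the complement $D_6$ of $A_1$ in $E_7$, or the complement $D_5$ of $A_3$ in $E_8$.

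In the remaining case of (c) we have $D_0=C+C'+\sum_{j=1}^sb_jZ_j$ on $\hat X$. Here $C,C'$ are $(-1)$-curves, possibly equal, the $Z_j$ are disjoint $(-2)$-curves, and $b_j>0$. As in Prop.~\ref{gor}, $C\cdot Z_j\le1$ and $C'\cdot Z_j\le1$. So $D_0\cdot Z_j=0$ gives $b_j=C\cdot Z_j=1$, and $D_0\cdot C=1$ gives $s=2-C\cdot C'$. Thus either $s\le2$, or $s=3$ and $C=C'$. In both cases the components of $D_0$ lie in the span of $K$, $C$, and at most two of the $Z_j$. Contracting $C$ reduces us to the first paragraph.

Finally let $X$ be special. Then $D_0$ corresponds to a fibre with $m\le4$ in the notation of Rem.~\ref{fibres}. Contract $S$ to a $\bP^1$-bundle. At least four of the blowups lie in other fibres; let $e_1,\ldots,e_4$ be the total transforms of their exceptional curves. The classes $e_1-e_2$, $e_2-e_3$, $e_3-e_4$, $M-e_1-e_2$ span $D_4$. They are orthogonal to $F\sim-K_S-M$, so they descend to elements of $\Lambda(D_0)$.
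\end{proof}

\section{Surfaces with conjugate singularities}

In this section $k$ is arbitrary and $X$ is a log del Pezzo surface over $k$ with $T$-singularities. We use the notation of Sec.~\ref{seccycles} for $X_{\bar k}$.

\begin{lem}\label{separable}
Suppose a member of $|-K_X|$ is defined over $k^s$ and corresponds to a cycle on $S$. Let $P$ be a singular point of $X$ on it. Then $P$, its minimal resolution, the exceptional curves, and the nodes of the cycle on them are defined over $k^s$.
\end{lem}
\begin{proof}
Over $\bar k$ the member is the toric boundary at $P$, so it has a node there. A node and its branches $B_1,B_2$ are defined over any separably closed field of definition of the curve. So the ideals $\cO(-iB_1-jB_2)$ of the complete local ring are defined over $k^s$. Each monomial generates such an ideal, hence is defined over $k^s$ up to a unit. The minimal resolution is the blowup of a monomial ideal, and its toric coordinates are ratios of monomials. The lemma follows.
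\end{proof}

If $X$ is neither Gorenstein nor special, the lemma applies to a general member of $|-K_X|$, by Thm.~\ref{cycle}. By Galois descent, the minimal resolution of the non Du~Val points is then defined over $k$.

\begin{prop}\label{conjugate}
Suppose that $X$ has a point of index $\ge3$ and that some non Du~Val point is not split. Then $X$ is as in Thm.~\ref{main}\textup{(3)}.
\end{prop}
\begin{proof}
We are in case (1) of Thm.~\ref{cycle}. If the Galois group fixed each component of $F$, then each exceptional curve in $F$ would contain a rational node, and all non Du~Val points would be split. So some element reverses the chain $F$.

Let $P$ be any point of type $\frac1{dn^2}(1,dna-1)$ with $n\ge3$. Its chain is not symmetric, because $(dna-1)^2\not\equiv1\bmod dn^2$. So $P$ has a conjugate $P'\ne P$. These two points divide $\pi_*(M+F)$ into two arcs $\Gamma,\Gamma'$, and $\Gamma\cdot\Gamma'=c:=2/dn^2$. Put $u=-K_X\cdot\Gamma$ and $u'=-K_X\cdot\Gamma'$, with $u\le u'$. At every other point each arc is locally equivalent to $0$ or $-K_X$. By Lem.~\ref{isotropic}, $nu$ and $nu'$ are positive integers. Their sum is $nK_X^2\ge n$.

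The Hodge index theorem gives $(u-c)(u'-c)=\Gamma^2\,\Gamma'^2\le c^2$. Therefore
$$\frac{dn^2}2=\frac1c\le\frac1u+\frac1{u'}\le n+\frac n{n-1}=\frac{n^2}{n-1}.$$
It follows that $n=3$, $d=1$, $u=\frac13$, $u'=\frac23$, and $\Gamma^2=\frac19$. So $P$ has resolution chain $-5,-2$, with coefficients $\frac23,\frac13$ in $\Delta$. In particular all coefficients of $\Delta$ are $\le\frac23$. Hence $L\cdot M\ge(F-\Delta)\cdot M\ge\frac23$, and equality must hold. We conclude that $\Gamma'=\pi_*M$, that $\Gamma=\pi_*F$, and that the ends of $F$ are the $(-5)$-curves over $P$ and $P'$. As $P$ was arbitrary, all other points have index $\le2$.

The component of $\Gamma$ through $P$ has anticanonical degree in $\frac16\bZ$. By symmetry, either $\Gamma$ is irreducible, or it has two components which meet in a point $Q$ of index $2$.

Put $\cO_\Gamma(m)=\cO_X(m\Gamma)/\cO_X((m-1)\Gamma)$. The coefficient in $\pi^*\Gamma$ of the $(-2)$-curve over $P$ is $\frac59$. If $\Gamma$ is irreducible, $\cO_\Gamma(m)$ is therefore given by the round-down of $m(\frac59P-\frac49P')$ on $\bP^1$. If $\Gamma$ is reducible, the corresponding divisors on the components are $m(\frac59P-\frac12Q)$ and $m(\frac59P'-\frac12Q)$. In that case the sheaf is invertible at $Q$ for even $m$, and is a direct sum for odd $m$. In both cases $H^1(\cO_\Gamma(m))=0$ for $m\ge0$. The ring $\bigoplus H^0(\cO_\Gamma(m))$ is
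$$\bar k[y,z_1,z_2]/(z_1z_2-y^9)\quad\text{or}\quad\bar k[y,z_1,z_2]/(z_1z_2)$$
respectively, where $\deg y=2$ and $\deg z_i=9$.

By induction $H^1(\cO_X(m\Gamma))=0$ for $m\ge0$. So this ring is the quotient of $\bigoplus H^0(\cO_X(m\Gamma))$ by the equation $x$ of $\Gamma$. The divisor $\Gamma$ is the fixed part of $|-K_X|$, so it is defined over $k$. It is ample, since equality in the Hodge index theorem gives $3\Gamma\equiv-K_X$. Thus $X$ is a hypersurface of degree $18$ in $\bP(1,2,9,9)$ over $k$. The part $q$ of the equation which is quadratic in $z_1,z_2$ is nondegenerate, so we can remove the terms linear in $z_1,z_2$. The zeros of $q$ are the conjugate points $P,P'$, so $q$ is irreducible.
\end{proof}

\begin{rem}
Over $\bC$ these hypersurfaces appear in \cite{OSS}.
\end{rem}

\section{Proof of Main Theorem}

In the three proofs below $X$ has $T$-singularities by Cor.~\ref{T}. The same then holds for any toric log del Pezzo surface of which $X$ is a $\bQ$-Gorenstein deformation, by Prop.~\ref{normalform}.

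\begin{proof}[Proof of Thm.~\ref{field}]
Assume the splitting condition. We find $(D,E)$ and $o$ as in Thm.~\ref{degeneration}. If $X$ is special, use Rem.~\ref{fibres}, with $o$ a node of the exceptional chain of the split $A_r$ point. Otherwise let $E$ be an exceptional curve over a non Du~Val point. We use the cases of Thm.~\ref{cycle}.

In case (1) the Galois group does not reverse $F$. For it fixes each component of $\Delta$, so a reversal would force $\Delta$ to be irreducible, contrary to Lem.~\ref{single}. Take $D=M+F$, and let $o$ be a node of $F$ on $E$.

In cases (2) and (3), let $o$ be any $k$-point of $E\simeq\bP^1_k$. The system $|M|$ cuts out the complete linear system of degree $2$ on $E$; in case (2) this is Lem.~\ref{mobile}(2). Choose $M'\in|M|$ meeting $E$ in $o$ and one other point. Then $D=M'+F$ is a cycle by Lem.~\ref{reduced}. The pair $(D,E)$ is positive because $(lM'+F-E)^2>0$ for $l\gg0$.

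Conversely, suppose $X$ is a $\bQ$-Gorenstein deformation of a toric log del Pezzo surface. A point to which Lem.~\ref{separable} applies is split over $k$ as soon as it is split over $k((t))$. Indeed, the absolute Galois group of $k((t))$ surjects onto that of $k$, and a conic with a $k((t))$-point has a $k$-point. If $X$ is not special, we conclude by Prop.~\ref{normalform}(3).

If $X$ is special, consider the limit $D_0\in|-K_X|$ of $\cD_\eta$, which is defined over $k$. By Props.~\ref{normalform}(3) and \ref{obstruction} and Lem.~\ref{lattice}, it contains an $A_r$ point with $r\ge4$. By Rem.~\ref{fibres} it corresponds to a cycle and contains no other Du~Val point. So this point is rational by Lem.~\ref{separable}, and split by Prop.~\ref{normalform}(3).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Suppose $2K_X$ is not Cartier. Then $X$ has a point of index $\ge3$, so it is not special. If all non Du~Val points are split, the previous proof and Thm.~\ref{degeneration} give (1). Otherwise Prop.~\ref{conjugate} gives (3).
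\end{proof}

\begin{proof}[Proof of Thm.~\ref{closed}]
The surfaces in (a) are exceptions by Prop.~\ref{normalform}(3). Those in (b), (c), (d) are exceptions by Prop.~\ref{obstruction} and Lem.~\ref{lattice}. A surface which is neither Gorenstein nor special is not an exception, by Thm.~\ref{field}; this also gives the second sentence of (a). Any remaining surface has a positive pair by Rem.~\ref{fibres} or Prop.~\ref{gor}, so Thm.~\ref{degeneration} applies.
\end{proof}

\begin{ex}\label{sporadic}
We list the exceptions of Picard rank $1$, which proves Cor.~\ref{rankone}. For Gorenstein surfaces we combine Thm.~\ref{closed} with \cite[Thm.~1.1]{KN}. The configurations
\begin{gather*}
D_5,\ E_6,\ E_7,\ A_1D_6,\ 3A_1D_4,\ E_8,\ D_8,\\
A_1E_7,\ A_2E_6,\ 2A_1D_6,\ A_3D_5,\ 2D_4,\ 4A_2
\end{gather*}
occur in every characteristic. The only others are $2A_12A_3$, in characteristic $\ne2$, and $7A_1$, $8A_1$, $4A_1D_4$, in characteristic $2$.

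A special surface has Picard rank $1$ iff all degenerate fibres in Rem.~\ref{fibres} have type $(D)$, and it is then an exception. Its Du~Val points are described by a partition of $8$ into parts $m\ge2$. The double cover $F\to\bP^1$ ramifies over each degenerate fibre. So in characteristic $\ne2$ there are at most two parts, and the singularities are $\frac14(1,1)$ together with
$$D_8,\quad 2A_1D_6,\quad A_3D_5,\quad\text{or}\quad 2D_4.$$
In characteristic $2$ the cover may be inseparable. We then also get $\frac14(1,1)$ together with
$$4A_1D_4,\quad 2A_12A_3,\quad\text{or}\quad 8A_1.$$
All of these exist. Let $F\subset\bP^1\times\bP^1$ be the graph of $s\mapsto s^2$, and let $M$ be a fibre of the second projection. For each part $m$ choose a different ramification point, and blow up $m$ infinitely near points of $F$ there. Then $M+\frac12F$ is nef and big, and it is trivial exactly on $F$ and the vertical $(-2)$-curves. Contracting these curves gives the required surface, which is smoothable by Thm.~\ref{smoothing}.
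\end{ex}

\section{Existence of smoothings}

\begin{lem}\label{sextic}
A special surface is a sextic hypersurface in $\bP(1,1,2,3)$.
\end{lem}
\begin{proof}
A general $C\in|-K_X|$ is an integral curve of arithmetic genus $1$. The torsion-free sheaf $\cO_C(m)=\cO(-mK_X)/\cO(-(m-1)K_X)$ has Euler characteristic $m$ by \eqref{RR}. So it has no $H^1$ for $m\ge1$. By induction and duality, $H^1(\cO(mK_X))=0$ for all $m$. Hence the anticanonical ring is Cohen--Macaulay, with Hilbert series
$$\frac{1+T^3}{(1-T)^2(1-T^2)}.$$
Let $x_0,x_1$ be a basis in degree $1$; their only common zero is the non Du~Val point. Since $\cO_C(2)$ is a line bundle of degree $2$, some element $y$ of degree $2$ does not vanish there. So the ring is free over $k[x_0,x_1,y]$, with a basis in degrees $0$ and $3$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{smoothing}]
One direction is Cor.~\ref{T}. Let $X$ have $T$-singularities, and let $R$ be a complete discrete valuation ring with residue field $k$ and uniformiser $\tau$. The proof of Thm.~\ref{closed} used only that $X$ has $T$-singularities, so its conclusion holds for $X$.

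A Gorenstein exception has degree $\le4$, since in higher degree all roots lie in a system of type $A$. So by \cite[Sec.~2.1]{KN} and Lem.~\ref{sextic}, every exception is a weighted complete intersection of the same type as a smooth del Pezzo surface of its degree. A general lift of the equations to $R$ is a $\bQ$-Gorenstein smoothing.

Otherwise $X$ is a $\bQ$-Gorenstein deformation of a toric surface $Y$. The group $H^2(T_X)$ is dual to the space of sections of $\Omega^1\otimes\omega$ on the smooth locus of $X$. A nonzero section would specialise to a nonzero section on the smooth locus of $Y$. But there $\Omega^1$ is contained in the trivial bundle of logarithmic forms, and $H^0(\omega_Y)=0$. So $H^2(T_X)=0$, and there are no local-to-global obstructions (see \cite{LN}). At each singular point take the deformation
$$\Bigl(xy=\prod_{i=1}^d(z^n-\tau^i)\Bigr)\subset\tfrac1n(1,-1,a)\times\Spec R.$$
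These extend to a formal deformation of $X$, which is algebraisable because $H^2(\cO_X)=0$. The local equations show that it is a $\bQ$-Gorenstein smoothing.
\end{proof}

\begin{rem}
Case (3) of Thm.~\ref{main} occurs over every field with a separable quadratic extension. The surface $(q(z_1,z_2)=y^9)$ is geometrically toric, so $H^2(T_X)=0$. It has one $A_8$ point, which is a hypersurface singularity, and two conjugate $\frac19(1,2)$ points, which are toric over their residue field. So the argument above smooths it over $k[[t]]$. By Thm.~\ref{field} it does not belong to case (1).
\end{rem}

\end{document}
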